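# Closed-Form Law and Suppression of Interface Piezoelectric Loss in Superconducting Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piezoelectricity at the aluminum-silicon interface makes superconducting qubits radiate phonons. Simulations of 50-nm electrodes give a decay rate that grows as $f^{3.4}$ and overtakes two-level-system loss near 10 GHz. Here, we derive the loss for any planar layout much larger than the acoustic wavelength. It is the sum of an interior term, obtained in closed form for every film thickness and frequency, and an edge term, obtained in closed form for thin films. Without fitting, the law gives a loss tangent of $2.4\times10^{-4}$ at 4.5 GHz, compared with the simulated $1.7\times10^{-4}$. An exact scaling identity traces the steep exponent to the electrode thickness rather than the phonon density of states. The interior loss tangent has a ceiling linear in frequency and vanishes for half-wave films. Combining such films with undercut edges reduces the growth of the decay rate to $f^{1}$, no faster than that of two-level-system loss. We also show that surface-wave measurements fix only one of two interface constants, and are compatible with a loss more than an order of magnitude below the simulated value.

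---

The boundary between a superconductor and its substrate lacks inversion symmetry, so it can convert microwave photons into phonons even when both materials are free of defects. Zhou *et al.* measured this conversion in aluminum-on-silicon transducers [1], and Zhou, Yu *et al.* then observed it in the relaxation of transmons coupled to surface acoustic wave (SAW) resonators [2]. For ordinary capacitors, the finite-element simulations of Ref. [2] give $\tan\delta_{\rm piezo}\approx1.7\times10^{-4}$ at 4.5 GHz and a decay rate $\Gamma\propto f^{3.4}$. The exponent was attributed to the bulk phonon density of states, and the mechanism was identified as a possible obstacle to millimeter-wave qubits.

Existing theory does not account for these numbers. Ioffe *et al.* treated radiation from a junction [3], and later work treated piezoelectric substrates and scatterers [4,5]. The closest result is that of Diniz and de Sousa [6], who found a loss tangent linear in frequency for a piezoelectric sheet between unbounded media, and interference between separate interfaces. Their sheet formula contains neither the free surface of the electrode nor its edges. Reference [1] noted qualitatively that the free surface is a strain node.

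Here, we include both features and obtain a law valid for general planar layouts. It accounts for the size and slope of the simulated loss, predicts a strong thickness dependence, and shows how to remove the steep growth with frequency. The work is analytical, and all measured and simulated values are quoted from the literature.

## Two-parameter description of the interface

The tangential electric field vanishes at an electrode, so the interface couples only to the charge density $\sigma$ on the substrate side of the metal. The mechanical fields that are continuous across the interface are the in-plane strains and the tractions. If the interface has fourfold or higher rotational symmetry on average, the only invariants linear in these fields are $S_\parallel=S_{xx}+S_{yy}$ and the normal stress $T_{zz}$. The most general local coupling is therefore

$$
H_{\rm int}=\int\sigma\,\phi\,dA,\qquad \phi=a\,S_\parallel+b\,T_{zz}. \tag{1}
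$$

Here $\phi$ is the change in the potential step across the interface, a quantity also used to characterize sapphire surfaces [7]. A piezoelectric layer of thickness $h$ and permittivity $\varepsilon$ corresponds to

$$
b=\frac{e_{33}h}{\varepsilon c_{33}},\qquad a=\frac{h}{\varepsilon}\left(e_{31}-\frac{c_{13}}{c_{33}}e_{33}\right). \tag{2}
$$

The capacitor simulations of Ref. [2] take $h=10$ nm, $e_{33}=0.775$ C/m² and $e_{31}=0$. This gives $b=0.45$ V/GPa and $a=-29$ V, which we call the reference interface.

## Phonon radiation from electrode interiors and edges

Consider a capacitance $C$ driven with voltage amplitude $V$. Its electrodes have thickness $d$, and their lateral dimensions $W$ are much larger than both $d$ and $1/k$. Here $k=\omega/v_s$ is the shear wavenumber of the substrate.

For thin electrodes, $\sigma\simeq\kappa/\sqrt n$ at a distance $n$ from an edge. From this electrostatic solution we define

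$$
p(\ell)=\frac{t}{\varepsilon CV^2}\int_{n>\ell}\sigma^2dA,\qquad p'=\frac{t}{\varepsilon CV^2}\oint\kappa^2\,dl, \tag{3}
$$

with the conventional layer thickness $t=3$ nm [8]. The first quantity is the energy participation ratio (EPR) of the interface beyond a distance $\ell$ from the edges. The second is the participation gained for each factor of $e$ by which $\ell$ is reduced [9]. It can be obtained from the derivative of $C$ with respect to edge position [10].

After averaging over the interference between different edges, the loss is (see Supplementary)

$$
\boxed{\;\frac1Q=\frac{\Gamma}{\omega}=p(1/k)\,\tan\delta_{\rm I}+p'\,\tan\delta_{\rm E}\;} \tag{4}
$$

where neither loss tangent depends on the layout.

The interior term describes longitudinal waves launched straight into the substrate. For any thickness and frequency,

$$
\tan\delta_{\rm I}=\frac{\varepsilon Zb^2\omega}{t}\,F,\qquad F=\frac{\zeta^2\sin^2\theta}{\cos^2\theta+\zeta^2\sin^2\theta},\qquad\theta=\frac{\omega d}{v_f}. \tag{5}
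$$

Here $Z$ is the longitudinal acoustic impedance of the substrate, and $\zeta Z$ and $v_f$ are the impedance and sound speed of the film. Two bounds follow:

$$
\tan\delta_{\rm I}\le\frac{\varepsilon Zb^2\omega}{t},\qquad\qquad \frac1Q\ge p(\ell)\tan\delta_{\rm I}. \tag{6}
$$

The first holds for any passive stack above the interface. The second holds for any edge profile, up to corrections of order $(k\ell)^{-2}$, when $\ell$ is large compared with the dimensions of that profile.

The edge term includes Rayleigh waves and oblique bulk waves. For a thin film with mass $m$ per unit area, on an isotropic substrate with shear modulus $\mu$ and Poisson ratio 1/4,

$$
\tan\delta_{\rm E}=\frac{\varepsilon k}{\mu t}\Big[0.291\,(a+1.350B)^2+0.353\,a^2+1.175\,B^2\Big],\qquad B=b\,m\,\omega v_s. \tag{7}
$$

The first square is the Rayleigh-wave emission. Equation (7) is exact as $d\to0$. At finite $d$ it treats the film as a mass load and omits stress redistribution near the edge, which changes the emission amplitude at relative order $\sqrt{kd}$.

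## Thickness and frequency dependence

The origin of the exponent can be identified without solving the elastic problem. Equation (1) introduces no dynamics of its own, and rescaling all lengths by $\lambda$ gives

$$
Q^{-1}(\omega/\lambda,\lambda d,\lambda W)=\lambda^{-2}Q^{-1}(\omega,d,W),\qquad\text{so}\qquad n_\omega=2+n_W+n_d. \tag{8}
$$

Here $n_x=\partial\ln Q^{-1}/\partial\ln x$, and $d$ stands for all vertical dimensions together. This identity is exact for any electrode shape at lowest order in the coupling.

Reference [2] finds $Q^{-1}$ proportional to the EPR, which implies $n_W\approx-0.9$. A loss independent of thickness would then have $n_\omega\approx1.1$. The reported $n_\omega=2.4$ instead requires $n_d\approx1.3$. The excess slope thus comes from the vertical structure of the electrode.

Equations (5) and (7) supply the mechanism. A thin film exerts a normal stress only through its inertia, so $T_{zz}\propto m\omega^2$. The decay rate crosses over from edge emission, $\Gamma\propto\omega^2$, toward interior emission, $\Gamma\propto d^2\omega^4$.

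We next compare with Ref. [2] quantitatively (see Methods). For the reference interface under 50 nm of aluminum at 4.5 GHz, we obtain $\tan\delta_{\rm I}=1.7\times10^{-4}$ and $\tan\delta_{\rm E}=1.3\times10^{-3}$. With $L=p(1/k)/p'$, the loss per unit total EPR is

$$
\tan\delta_{\rm piezo}=\frac{L\tan\delta_{\rm I}+\tan\delta_{\rm E}}{L+4.1}=2.4\times10^{-4}\qquad(L=5). \tag{9}
$$

This is 40% above the simulated value, within the accuracy expected of Eq. (7) at $kd=0.27$. It changes by less than 5% for $4\le L\le6$, a sevenfold range of device size. This explains why the simulated geometries collapse onto one line when plotted against the EPR.

The mean exponent of $Q^{-1}$ from Eq. (4) is 1.3 between 1 and 4.5 GHz, and 2.5 between 4.5 and 10 GHz. The fitted exponent 2.4 is consistent with this crossover.

**Table I.** Interior loss tangent $\tan\delta_{\rm I}$ of the reference interface under aluminum, including the finite layer thickness through Eq. (S4).

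| | 4.5 GHz | 10 GHz | 20 GHz | 72 GHz |
|---|---|---|---|---|
| $d=20$ nm | $3.5\times10^{-5}$ | $3.8\times10^{-4}$ | $2.9\times10^{-3}$ | $6.1\times10^{-2}$ |
| $d=50$ nm | $1.7\times10^{-4}$ | $1.8\times10^{-3}$ | $1.2\times10^{-2}$ | $2.0\times10^{-2}$ |
| $d=200$ nm | $2.2\times10^{-3}$ | $6.9\times10^{-3}$ | $8.7\times10^{-3}$ | $5.8\times10^{-2}$ |
| Ceiling, Eq. (6) | $3.9\times10^{-3}$ | $8.7\times10^{-3}$ | $1.7\times10^{-2}$ | $6.3\times10^{-2}$ |
| Thickness of first zero | 709 nm | 317 nm | 156 nm | 40 nm |

Table I changes the outlook in two ways. First, the same interface under a 200-nm film has twelve times the interior loss at 4.5 GHz. That is already comparable to the two-level-system (TLS) value of $10^{-3}$, so the 10-GHz crossover is specific to 50-nm films. Second, the steep growth ends at the quarter-wave frequency. If extrapolated, the fitted power law would exceed the interior ceiling above 42 GHz.

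## Constraints from transducer and qubit measurements

A SAW transducer measures only the Rayleigh combination $a_R=a+1.350B$. In the thin-film limit its coupling factor is

$$
K^2=0.201\,\frac{\varepsilon^2k^2a_R^2}{(\varepsilon+\varepsilon_0)\,\mu}. \tag{10}
$$

A given $K^2$ leaves $b$ free, although $b$ alone controls the interior loss. Minimizing Eq. (4) at fixed $a_R$ gives the smallest loss compatible with a transducer measurement at the same frequency and thickness:

$$
\frac1Q\ge0.58\,\frac{\varepsilon k}{\mu t}\,a_R^2\,p'\qquad(L\ge4). \tag{11}
$$

An interface with $b=0$ has the coefficient 0.644 and nearly attains this floor.

The measured $K^2\approx2\times10^{-7}$ at 4.55 GHz [1] corresponds to $|a_R|\approx5$ V. With $b=0$, this gives $\tan\delta_{\rm piezo}\approx5\times10^{-6}$ at 4.5 GHz, about 35 times below the simulated value and growing only linearly with frequency.

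This calibration is approximate, because the transducer fingers are not much wider than they are thick. For the reference interface, which was matched to the same measurement by simulation, the thin-film expression gives $|a_R|=15$ V instead of 5 V. Even $a=15$ V with $b=0$ gives only $4\times10^{-5}$. The transducer data therefore do not by themselves imply a crossover near 10 GHz.

Thick-film qubits constrain $b$ from the other side. Biznárová *et al.* report $Q=5.1\times10^6$ and $T_1=270$ µs, corresponding to 3.0 GHz, for a transmon with 500-nm aluminum on silicon [11]. Its arms and gaps are 24 µm wide, and its film is nearly a quarter wave thick.

For the reference interface, Eq. (6) gives this qubit $Q^{-1}\gtrsim1.9\times10^{-7}$, even when everything within one longitudinal wavelength of an edge is omitted. The measured total loss is $2.0\times10^{-7}$. The reference value of $b$ is thus near the largest that this device allows, provided the two fabrication processes give similar interfaces and echoes from the back of the wafer can be neglected.

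## Suppressing the loss at high frequency

The interior term vanishes, for any $a$ and $b$, when

$$
d=j\,\frac{v_f}{2f},\qquad j=1,2,\ldots \tag{12}
$$

The interface then lies at a stress node. This is the half-wave condition familiar from bulk acoustic resonators [12].

A thickness error $\Delta d$ and a film acoustic quality factor $Q_f$ fill the first zero to

$$
F\simeq\pi^2\zeta^2(\Delta d/d)^2+\frac{\pi\zeta}{2Q_f}.
$$

For a 2% error and $Q_f=10^3$, the reference interface has $\tan\delta_{\rm I}<3\times10^{-4}$ at every design frequency up to 72 GHz.

Only the edges then radiate. Let $\sigma\simeq\kappa_\nu n^{\nu-1}$ near the boundary of the metal-substrate contact, with $\nu<3/2$. For devices that satisfy Eq. (12) with fixed $j$,

$$
\frac1Q=\frac{\Phi^2k^{2-2\nu}}{\mu CV^2}\oint\kappa_\nu^2\,dl,\qquad\text{so}\qquad\Gamma\propto f^{\,3-2\nu}. \tag{13}
$$

The voltage $\Phi$ depends on the materials and the local edge shape, but not on frequency or layout.

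Ordinary edges have $\nu=1/2$, which gives $\Gamma\propto f^2$. Now let the metal overhang a vertical silicon wall, with overhang and trench depth of order $u\gg1/k$. Then $\nu=1$ and

$$
\Gamma\propto f. \tag{14}
$$

The TLS model used in Ref. [2] has $\Gamma\propto f^{1.15}$. In this design, the ratio of interface piezoelectric loss to TLS loss no longer increases with frequency.

Undercuts were proposed in Ref. [2], but Eq. (6) shows that they cannot remove the interior term. Both measures are needed. The geometry is practical: 150-nm aluminum with a 400-nm undercut has been fabricated [13], and that thickness has its first zero at 21 GHz.

We have not computed $\Phi$ for the undercut. As a dimensional estimate only, taking $\Phi\sim bc_{33}=75$ V, $\kappa_1^2\sim\kappa^2/u$ and $u=1$ µm gives $\tan\delta_{\rm piezo}\sim3\times10^{-4}$.

## Discussion

Interface piezoelectric loss is determined by two interface constants, two electrostatic integrals, and the acoustics of the electrode cross section. Film thickness is a design parameter comparable in importance to the EPR.

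The constant $b$ remains unmeasured, and Eq. (5) shows how to measure it. Resonators made from 500-nm aluminum should have a power-independent loss with $F$ maximal at 3.2 GHz and zero near 6.4 GHz. Both frequencies should scale as $1/d$. The absence of this modulation would bound $b$, and with it the entire interior term.

Our treatment has three limits. The edge coefficient is explicit only for thin films, so Eq. (14) fixes an exponent but not a prefactor. Structures narrower than a wavelength, such as junction leads, are not covered. Finally, as in Ref. [2], only the metal-substrate interface is taken to be piezoelectric.

## Methods

### Material parameters

For silicon we use $\varepsilon=11.7\varepsilon_0$, $\rho=2329$ kg/m³, $c_{33}=165.7$ GPa and $c_{13}=63.9$ GPa, so that $Z=1.96\times10^7$ kg m⁻² s⁻¹. The isotropic edge calculation uses $v_s=5320$ m/s and $\mu=66$ GPa, which give a Rayleigh speed of 4.9 km/s. For aluminum we use $\rho_f=2700$ kg/m³ and $v_f=6420$ m/s, so that $\zeta=0.882$.

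### Comparison with simulation

For the reference interface we include half of the piezoelectric layer in the mass load, $m=\rho_fd+\rho h/2$. This gives $B=10.0$ V at 4.5 GHz.

We take the total EPR to be $p(t)=p'[L+\ln(1/kt)]$, where $\ln(1/kt)=4.1$ at 4.5 GHz. Moving this cutoff between 1 and 10 nm changes Eq. (9) by at most about 15%.

The value $L=5$ at 4.5 GHz represents lateral dimensions of a few tens of micrometers, and $L$ varies with frequency as $\ln k$. It is an assumed typical value, not a fit. All numbers are evaluations of the stated formulas.

---

# Supplementary Information

## Linear Response and the Scaling Identity

Fields vary as $e^{-i\omega t}$. The substrate fills $z>0$ and the film occupies $-d<z<0$. The substrate is semi-infinite, corresponding to the absorbing boundary of Ref. [2]. For a finite wafer, the results describe the loss averaged over its overtones.

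In a thin piezoelectric layer,

$$
\phi=\frac1\varepsilon\int(e_{33}S_{zz}+e_{31}S_\parallel)\,dz,\qquad S_{zz}=\frac{T_{zz}-c_{13}S_\parallel}{c_{33}}.
$$

Substitution gives Eq. (2).

At lowest order in the coupling, the real electrostatic charge $\sigma$ is a prescribed source. The elastic field it drives produces $\phi=-\hat\chi\sigma$. The operator $\hat\chi$ is symmetric by reciprocity, and $\mathrm{Im}\,\hat\chi\ge0$ by passivity.

Write $\langle f,g\rangle=\int fg\,dA$. The dissipated power is $(\omega/2)\,\mathrm{Im}\langle\sigma,\hat\chi\sigma\rangle$ and the stored energy is $CV^2/2$. Hence

$$
\frac1Q=\frac{\mathrm{Im}\langle\sigma,\hat\chi\sigma\rangle}{CV^2}. \tag{S1}
$$

Now multiply all lengths by $\lambda$ and divide $\omega$ by $\lambda$, keeping $V$, $a$, $b$ and the material constants fixed. In the layer model this means holding $e_{33}h$ fixed.

The elastic equations are invariant, while $\sigma\to\sigma/\lambda$ and $C\to\lambda C$. The mechanical sources are a surface stress $a\sigma$ and a displacement jump $b\sigma$, so displacements scale as $1/\lambda$. Strains, stresses and $\phi$ then scale as $1/\lambda^2$.

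The numerator of Eq. (S1) scales as $1/\lambda$ and the denominator as $\lambda$, which proves the first part of Eq. (8). Differentiating at $\lambda=1$ gives the second.

## Emission from the Electrode Interior

For uniform $\sigma$, the motion is along $z$ and $S_\parallel=0$. The stress $T=T_{zz}$ is continuous, and the displacement jumps by $u_+-u_-=-b\sigma$.

An outgoing wave in the substrate has $T=i\omega Zu_+$. The film has a free top surface, so $u\propto\cos[\omega(z+d)/v_f]$ within it. This gives $T=-\omega Xu_-$ with $X=\zeta Z\tan\theta$. Eliminating $u_\pm$ and using $\phi=bT=-\chi_0\sigma$, we find

$$
\chi_0=\frac{\omega b^2}{1/X-i/Z},\qquad \mathrm{Im}\,\chi_0=\omega b^2Z\,\frac{X^2}{Z^2+X^2}. \tag{S2}
$$

Equation (5) follows with $\tan\delta_{\rm I}=\varepsilon\,\mathrm{Im}\chi_0/t$.

Any passive stack has $\mathrm{Im}(1/X)\le0$. Put $y=1/Z-\mathrm{Im}(1/X)$, so that $y\ge1/Z$. Then

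$$
\mathrm{Im}\,\chi_0=\frac{\omega b^2y}{[\mathrm{Re}(1/X)]^2+y^2}\le\frac{\omega b^2}{y}\le\omega b^2Z, \tag{S3}
$$

which is the first bound in Eq. (6). Expanding Eq. (S2) at $\theta=\pi(1+\Delta d/d+i/2Q_f)$ gives the tolerance formula in the main text.

For a layer of finite thickness, reciprocity makes the emission amplitude proportional to the layer-averaged stress of a wave incident from the substrate. That stress is proportional to $\sin(k_lz+\psi)$, where $k_l$ is the longitudinal wavenumber and $\tan\psi=\zeta\tan\theta$. Averaging over $0<z<h$ gives

$$
F=\sin^2(\psi+\eta)\,\frac{\sin^2\eta}{\eta^2},\qquad\eta=\frac{k_lh}{2}. \tag{S4}
$$

This reduces to Eq. (5) at $h=0$. It preserves the ceiling and shifts the zeros without filling them.

## Separation of Interior and Edge Terms

Choose $\ell\ll W$ large compared with $1/k$ and with the dimensions of the edge profile. Let $w(n)$ rise smoothly from 0 near the edge to 1 at $n=\ell$. Split the charge into $\sigma_I=w\sigma$ and $\sigma_E=(1-w)\sigma$.

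For a laterally infinite film, the response is analytic in the lateral wavevector $q$ near $q=0$. No branch point lies there, and every thickness mode leaks into the substrate. A slowly varying source therefore produces a near-surface field given by a local derivative expansion:

$$
\hat\chi\sigma_I=\chi_0\sigma_I+O(\nabla^2\sigma_I/k^2). \tag{S5}
$$

Every term of this expansion vanishes near the edges, where $w=0$. The same field thus satisfies the boundary conditions of the patterned device to each order in $1/k\ell$, whatever the edge profile.

### Lower bound

The Cauchy-Schwarz inequality for the nonnegative form $\mathrm{Im}\langle\cdot,\hat\chi\,\cdot\rangle$ gives

$$
\mathrm{Im}\langle\sigma,\hat\chi\sigma\rangle\ge\frac{(\mathrm{Im}\langle\sigma,\hat\chi\sigma_I\rangle)^2}{\mathrm{Im}\langle\sigma_I,\hat\chi\sigma_I\rangle}\simeq\mathrm{Im}\chi_0\,\frac{\left(\int w\sigma^2dA\right)^2}{\int w^2\sigma^2dA}\ge\mathrm{Im}\chi_0\int_{n>\ell}\sigma^2dA. \tag{S6}
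$$

The last step uses $w^2\le w$. This is the second bound in Eq. (6).

### Decomposition

The symmetry of $\hat\chi$ and Eq. (S5) give

$$
\langle\sigma,\hat\chi\sigma\rangle\simeq\chi_0\int(2w-w^2)\,\sigma^2dA+\langle\sigma_E,\hat\chi\sigma_E\rangle. \tag{S7}
$$

For $n<\ell$, the charge equals $\kappa$ times a profile set by the edge cross section alone. Each locally straight edge thus contributes $\kappa^2$ per unit length, multiplied by a layout-independent function.

Waves that travel between different edges add terms with phases of order $kW$. These vanish on averaging over a frequency interval much larger than $v_s/W$. They are the terms that add constructively in a transducer.

The first term of Eq. (S7) differs from $\chi_0\int_{n>1/k}\sigma^2dA$ by another layout-independent multiple of $\oint\kappa^2dl$. Collecting the edge contributions gives Eq. (4). The neglected terms are of relative order $\ell/W$ and $(k\ell)^{-2}$, and both can be made to vanish as $kW\to\infty$.

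## Edge Emission for a Thin Film

### Half-space response

Newton's law for a thin film gives $T_{zz}=-m\omega^2u_z$. For a Fourier component along $x$,

$$
\phi=iqa\,u_x-kB\,u_z .
$$

Equation (1) then exerts surface forces $f_x=iqa\sigma$ and $f_z=kB\sigma$. At leading order these act on a free half-space, whose response is Lamb's [14]:

$$
\mu R\,u_x=k^2\alpha_sf_x+iqM f_z,\qquad \mu R\,u_z=k^2\alpha_lf_z-iqM f_x .
$$

Here $\alpha_l=\sqrt{q^2-k^2/3}$ and $\alpha_s=\sqrt{q^2-k^2}$, while

$$
M=2q^2-k^2-2\alpha_l\alpha_s,\qquad R=4q^2\alpha_l\alpha_s-(2q^2-k^2)^2 .
$$

Put $s=q^2/k^2-i0$, $\alpha=\sqrt{s-1/3}$, $\beta=\sqrt{s-1}$ and $r=4s\alpha\beta-(2s-1)^2$. Substitution gives

$$
\chi(q)=\frac k\mu\left[a^2s\,g_x+2aB\,s\,g_c+B^2g_z\right], \tag{S8}
$$

$$
g_x=\frac\beta r,\qquad g_c=\frac{2s-1-2\alpha\beta}{r},\qquad g_z=\frac\alpha r .
$$

At $q=0$ we have $\mathrm{Im}\,g_z=1/\sqrt3$, which reproduces the thin-film limit of Eq. (S2).

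A real film also redistributes stress within a distance $d$ of its edge. That strip holds a fraction of order $\sqrt{kd}$ of the charge within $1/k$ of the edge, which is the source of the error quoted below Eq. (7).

### Reduction to three integrals

An edge has the spectrum $|\sigma_q|^2=\pi\kappa^2/|q|$. Its contribution per unit length to the numerator of Eq. (S1) is $\kappa^2\int_0^\infty\mathrm{Im}\chi\,dq/q$.

We subtract $\mathrm{Im}\chi(0)$ for $q<k$ and restore that piece in real space. The conversion between the two cutoffs depends only on the edge singularity, so it can be evaluated for $\sigma=\kappa n^{-1/2}e^{-\xi n}$ as $\xi\to0$:

$$
\int_{-k}^{k}\frac{dq}{2\pi}|\sigma_q|^2\to\kappa^2\ln\frac{2k}{\xi},\qquad\int_{1/k}^\infty\sigma^2dn\to\kappa^2\left(\ln\frac{k}{2\xi}-\gamma_E\right).
$$

Here $\gamma_E$ is Euler's constant. The difference is $\kappa^2(\ln4+\gamma_E)$, and therefore

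$$
\tan\delta_{\rm E}=\frac{\varepsilon k}{\mu t}\left[I_xa^2+2I_caB+\left(I_z+\frac{\ln4+\gamma_E}{\sqrt3}\right)B^2\right], \tag{S9}
$$

with

$$
I_{x,c}=\frac12\int_0^\infty\mathrm{Im}\,g_{x,c}\,ds,\qquad I_z=\frac12\int_0^\infty\left[\mathrm{Im}\,g_z-\frac{\Theta(1-s)}{\sqrt3}\right]\frac{ds}{s}.
$$

### Evaluation

The function $g_c$ is analytic off the positive real axis and tends to $1/4s$ at infinity. Cauchy's theorem gives $I_c=\pi/8$.

For the other two integrals, multiply the numerator and denominator by $4s\alpha\beta+(2s-1)^2$. The denominator becomes

$$
D=\tfrac{32}{3}(s-s_1)(s-s_2)(s-s_3),\qquad s_1=\tfrac14,\quad s_{2,3}=\tfrac{3\mp\sqrt3}{4}.
$$

Partial fractions give

$$
g_x=\sum_j\frac{A_j\alpha+H_j\beta}{s-s_j},\qquad g_z=\sum_j\frac{A_j'\beta+H_j\alpha}{s-s_j},
$$

$$
A_j=\frac{4s_j(s_j-1)}{D'(s_j)},\qquad A'_j=\frac{4s_j(s_j-1/3)}{D'(s_j)},\qquad H_j=\frac{(2s_j-1)^2}{D'(s_j)}.
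$$

The poles at $s_1$ and $s_2$ cancel, and $s_3$ is the Rayleigh pole. The branch cuts contribute through the principal-value integral $J(c,s_j)=-\mathrm{P}\!\int_0^c\sqrt{c-s}\,ds/(s-s_j)$. With $y=\sqrt{|c-s_j|}$,

$$
J(c,s_j)=2\sqrt c+\begin{cases}y\ln\dfrac{\sqrt c-y}{\sqrt c+y},&s_j<c,\\[2mm]-2y\arctan(\sqrt c/y),&s_j>c.\end{cases}
$$

**Table S1.** Coefficients and branch-cut integrals.

| $j$ | $s_j$ | $A_j$ | $A'_j$ | $H_j$ | $J(1/3,s_j)$ | $J(1,s_j)$ |
|---|---|---|---|---|---|---|
| 1 | 0.25000 | −1.12500 | −0.12500 | 0.37500 | 0.83756 | −0.28104 |
| 2 | 0.31699 | 1.39952 | 0.03349 | −0.21651 | 1.09712 | 0.05485 |
| 3 | 1.18301 | 0.10048 | 0.46651 | 0.21651 | 0.12311 | 1.00190 |

The Rayleigh residues of $g_x$, $g_c$ and $g_z$ are 0.18524, 1/4 and 0.39914. The pole thus supplies all of $I_c$. For $I_x$,

$$
I_x=\frac\pi2(0.18524)+\frac12\sum_j\left[A_jJ(\tfrac13,s_j)+H_jJ(1,s_j)\right]=0.2910+0.3526 .
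$$

For $I_z$ we use $\sum_jA'_j/s_j=0$ and $\sum_jH_j/s_j=1$. These show that $g_z/s$ is the same partial-fraction sum with weights $1/s_j$, minus $\alpha/s$. After the subtraction in $I_z$, the last term integrates to $[\ln(4/3)-2]/\sqrt3$. Hence

$$
I_z=\frac{\pi(0.39914)}{2s_3}+\frac12\sum_j\frac{A'_jJ(1,s_j)+H_jJ(\tfrac13,s_j)}{s_j}+\frac{\ln(4/3)-2}{2\sqrt3}=0.5300+0.0412 .
$$

The three pole contributions form the square $0.2910(a+1.350B)^2$. The remaining coefficient of $B^2$ is $0.0412+1.1336=1.175$. This completes the derivation of Eq. (7).

As a check, the same table gives pole and branch-cut parts of 1.2539 and 0.6076 for $\int\mathrm{Im}\,g_z\,ds$. The Rayleigh share is 67.4%, the known value for a normal point force [15].

## Transducer Calibration and the Minimum Loss

The Rayleigh pole of Eq. (S8), at $k_R=k\sqrt{s_3}$, gives a conductance per unit aperture

$$
G=0.18524\,\frac{\omega kk_Ra_R^2}{2\mu}\,\frac{|\sigma_{k_R}|^2}{V^2}.
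$$

Quasistatic transducer theory [16] gives

$$
G=\frac{\omega K^2}{2(\varepsilon+\varepsilon_0)}\,\frac{|\sigma^{\rm tot}_{k_R}|^2}{V^2},
$$

where $\sigma^{\rm tot}=(1+\varepsilon_0/\varepsilon)\sigma$ includes the charge on the vacuum side. Equating the two expressions yields Eq. (10).

In the thin-film limit, Eq. (4) reads

$$
\frac1Q=\frac{\varepsilon kp'}{\mu t}\left[0.291a_R^2+0.353(a_R-1.350B)^2+\Lambda B^2\right],\qquad\Lambda=1.175+\frac L{\sqrt3}.
$$

The minimum of the last two terms over $B$ is $a_R^2/(1/0.353+1.350^2/\Lambda)$. For $L\ge4$ this exceeds $0.29a_R^2$, which gives Eq. (11).

## Half-Wave Electrodes with Undercut Edges

Under Eq. (12), $X=0$ and $\chi_0=0$. By Eq. (S5), the residual interior dissipation is proportional to $\int|\nabla\sigma_I|^2dA$.

For $\sigma=\kappa_\nu n^{\nu-1}$, the part of this integral beyond $\ell$ scales as $\ell^{2\nu-3}$. When $\nu<3/2$ it is negligible for $k\ell\gg1$, so the loss is that of isolated edges. For an undercut, we also average over echoes from features at the distance $u$.

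Since $d\propto1/k$, the isolated-edge problem has the single length $1/k$. In scaled coordinates it is independent of frequency. The response $\hat\chi$ scales as $k/\mu$ times a quadratic form in $a$ and $b\mu$, and $\int\sigma^2dn$ scales as $\kappa_\nu^2k^{1-2\nu}$. Their product gives Eq. (13).

To find $\nu$ for the undercut, consider a conducting plane resting on adjacent right-angle wedges of silicon and vacuum. Following the standard wedge analysis [17], take the potential in each wedge proportional to $\varrho^\nu\sin\nu\vartheta$. Here $\varrho$ is the distance from the contact line and $\vartheta$ is the angle from the metal.

Matching the potential and the normal displacement field at $\vartheta=\pi/2$ requires $(\varepsilon+\varepsilon_0)\sin\nu\pi=0$. The lowest positive root is $\nu=1$, which gives Eq. (14).

## Participation of the Thick-Film Qubit

We model the arms of the qubit in Ref. [11] as a coplanar line with edges at $\pm x_1=\pm12$ µm and $\pm x_2=\pm36$ µm. Conformal mapping [9] gives

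$$
|\sigma|=\frac{\varepsilon Vx_2}{\mathsf K'\sqrt{(x^2-x_1^2)(x^2-x_2^2)}},\qquad C=2(\varepsilon+\varepsilon_0)\frac{\mathsf K}{\mathsf K'}
$$

per unit length. The complete elliptic integrals for modulus 1/3 are $\mathsf K=1.617$ and $\mathsf K'=2.529$. Integrating over the metal,

$$
\int_{n>\ell}\frac{dx}{(x^2-x_1^2)(x^2-x_2^2)}=\frac{2\,[\mathcal G(x_1-\ell)-\mathcal G(x_2+\ell)]}{x_2^2-x_1^2},
$$

$$
\mathcal G(x)=\frac1{2x_1}\ln\left|\frac{x_1+x}{x_1-x}\right|-\frac1{2x_2}\ln\left|\frac{x_2+x}{x_2-x}\right|.
$$

At 3.0 GHz, the longitudinal wavelength is $\ell=2.8$ µm. The bracket then equals 0.0961 µm⁻¹, so $p(\ell)=7.3\times10^{-5}$. For $d=500$ nm, Eq. (S4) gives $F=0.99$ and $\tan\delta_{\rm I}=2.6\times10^{-3}$. The product $p(\ell)\tan\delta_{\rm I}=1.9\times10^{-7}$ is the value used in the main text.
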